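\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short classification of automorphic products of singular weight for simple lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dittmann, Hagemeier and Schwagenscheidt proved that there are $15$ simple even lattices of square free level and signature $(2,n)$, $n\geq 4$, and found all Borcherds products of singular weight on them whose input has non-negative principal part. We give a short proof of both results which needs neither dimension formulas nor a computer. Koecher's principle shows that the discriminant form of a simple lattice takes no small negative values, and this nearly determines the lattices. One estimate for local densities then determines the products.
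\end{abstract}

\section{Introduction}

Let $L$ be an even lattice of signature $(2,n)$, $n\geq 4$. Borcherds' lift turns a weakly holomorphic modular form $F$ of weight $1-n/2$ for the Weil representation $\rho_L$, with integral principal part, into an automorphic product for the orthogonal group of $L$. The product is holomorphic if the principal part is non-negative. The least possible weight of a non-constant holomorphic product is the singular weight $n/2-1$.

The lattice $L$ is called simple if there is no non-zero cusp form of weight $1+n/2$ for the dual representation $\rho_L^*$. The principal part of $F$ can then be prescribed freely. Dittmann, Hagemeier and Schwagenscheidt \cite{DHS} showed that the simple lattices of square free level are the following (cf.\ Theorem \ref{thm:lattices}). We write $U=\II_{1,1}$.
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|l|}
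\hline
\text{Level} & \text{Genus} & \text{Lattice}\\
\hline\hline
1 & \II_{2,10},\ \II_{2,18},\ \II_{2,26} & E_8(-1)^{j}\oplus U\oplus U,\quad j=1,2,3\\
\hline
2 & \II_{2,6}(2_{\II}^{-2}),\ \II_{2,6}(2_{\II}^{-4}),\ \II_{2,6}(2_{\II}^{-6}) & D_4(-1)\oplus U(a)\oplus U(b),\quad a\mid b\mid 2\\
  & \II_{2,10}(2_{\II}^{+2}) & E_8(-1)\oplus U\oplus U(2)\\
\hline
3 & \II_{2,4}(3^{+1}),\ \II_{2,4}(3^{-3}),\ \II_{2,4}(3^{+5}) & A_2(-1)\oplus U(a)\oplus U(b),\quad a\mid b\mid 3\\
  & \II_{2,8}(3^{-1}) & E_6(-1)\oplus U\oplus U\\
\hline
5 & \II_{2,6}(5^{+1}) & A_4(-1)\oplus U\oplus U\\
\hline
6 & \II_{2,4}(2_{\II}^{+2}3^{+1}),\ \II_{2,4}(2_{\II}^{+4}3^{+1}) & A_2(-1)\oplus U(a)\oplus U(2),\quad a\mid 2\\
\hline
7 & \II_{2,8}(7^{+1}) & A_6(-1)\oplus U\oplus U\\
\hline
\end{array}
\end{equation}
Their main result is the classification of the products of singular weight. Here $e(z)=e^{2\pi iz}$, and $Q$ is the quadratic form of $L'/L$.

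\begin{theorem}[\cite{DHS}]\label{thm:main}
Let $L$ be a simple even lattice of square free level and signature $(2,n)$, $n\geq4$. The forms $F$ with non-negative integral principal part whose automorphic product has singular weight are exactly those with the following principal parts:
\begin{itemize}
\item $\II_{2,26}$, weight $12$: \ $e(-\tau)\e_0$.
\item $\II_{2,6}(2_{\II}^{-6})$, weight $2$: \ $e(-\tau/2)\e_\gamma$, where $Q(\gamma)=1/2 \bmod 1$.
\item $\II_{2,10}(2_{\II}^{+2})$, weight $4$: \ $e(-\tau/2)\e_\gamma$, where $Q(\gamma)=1/2 \bmod 1$.
\item $\II_{2,4}(3^{+5})$, weight $1$: \ $e(-\tau/3)(\e_\gamma+\e_{-\gamma})$, where $Q(\gamma)=2/3 \bmod 1$.
\end{itemize}
In the last case multiples of $e(-m\tau)\e_0$ with $m\equiv 2 \bmod 3$ are disregarded.
\end{theorem}

The disregarded terms are also discarded in \cite{DHS}. They affect neither the weight nor the divisor, because that lattice has no vectors of norm $-m$.

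The proof in \cite{DHS} estimates the terms of the dimension formula, which bounds the level or the discriminant of a simple lattice. For $n=4$, for example, the level is below $101$ or the discriminant is below $3277$. The remaining lattices are tested by computer, and Eisenstein coefficients are then estimated for each simple lattice separately. Bruinier, Ehlen and Freitag \cite{BEF} and Opitz and Schwagenscheidt \cite{OS} extended the two steps to arbitrary level, both with the help of a computer. The recent classification of Sun, Wang and Williams \cite{SWW} concerns lattices which split $U\oplus U$, and the second and fourth lattices above do not.

Our argument runs as follows. On a simple lattice each Heegner divisor is the zero set of a modular form. By Koecher's principle, $n-2$ independent hyperplanes of the divisor must then meet. If they are orthogonal to vectors of norm $-m$, this forces
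\[
m>\frac{n-3}{2n-4}\geq\frac14 .
\]
For square free level this inequality and one Rankin--Cohen bracket lead directly to the list \eqref{list}, as we show in section \ref{sec:lattices}. In section \ref{sec:products} we express the weight by Eisenstein coefficients, as in \cite{DHS}, and bound these through local densities, as in \cite{OS}. Our bound is sharp enough that the only non-zero coefficients we have to evaluate are the four which occur in the theorem.

The idea behind the inequality is known. Looijenga \cite{Looijenga} showed that an arrangement with too few intersections is not the zero set of a modular form. Wang and Williams \cite[Section 2.2]{WW} proved this by the quasi-pullback of \cite{BKPS}, and they obtained the same thresholds $1/4,1/3,3/8,\dots$ in their study of free algebras of meromorphic modular forms. We include a direct proof. Its application to the classification of simple lattices seems to be new. The use of theta series as obstructions, as in Lemma \ref{lem:bracket}, goes back to Bruinier and Freitag \cite{BF}.

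\section{Automorphic products and local densities}

Throughout, $L$ is an even lattice of signature $(2,n)$, $n\geq4$, and square free level $N$, with quadratic form $q$ and bilinear form $\langle\cdot,\cdot\rangle$. We put $k=1+n/2$ and $D=L'/L$. The $p$-parts of $D$ and of $\gamma\in D$ are denoted by $D_{(p)}$ and $\gamma_p$. Since $N$ is square free, for each prime $p$ we have
\[
L\otimes\Z_p=L_0\oplus L_1(p)
\]
with even unimodular $\Z_p$-lattices $(L_0,q_0)$ and $(L_1,q_1)$. Thus $D_{(p)}$ is a non-degenerate quadratic space over $\F_p$, and $L_0$ has rank $s_p=2k-\dim D_{(p)}$. Taking $p=2$ shows that $n$ and $\dim D_{(2)}$ are even. We use the basic theory of genera freely (see \cite{CS}, chapter 15). In particular, $n$ and $D$ determine the genus of $L$, and $D$ determines the signature $2-n$ modulo $8$.

An \emph{index} is a pair $(\gamma,m)$ with $\gamma\in D$, $m>0$ and $m\equiv-Q(\gamma)\bmod 1$. Cusp forms for $\rho_L^*$ are series in the terms $e(m\tau)\e_\gamma$, where $(\gamma,m)$ runs through the indices. The principal part of a weakly holomorphic form $F$ of weight $2-k$ for $\rho_L$ is a finite sum over indices
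\begin{equation}\label{pp}
\sum_{(\gamma,m)}c(\gamma,-m)e(-m\tau)\e_\gamma,\qquad c(\gamma,-m)=c(-\gamma,-m).
\end{equation}
A modular form of weight $\kappa\in\Z$ for a lattice $M$ of signature $(2,l)$, $l\geq 3$, is a holomorphic function on a component of $\{Z\in M\otimes\C: q(Z)=0,\ \langle Z,\overline Z\rangle>0\}$ which is homogeneous of degree $-\kappa$ and invariant under a subgroup of finite index in $O(M)$. We quote three standard results.

\begin{enumerate}
\item[(A)] (Borcherds \cite[Theorem 13.3]{B98}, \cite{B99}; see also \cite[Theorems 1.17 and 3.22]{Bruinier}.) If $L$ is simple, every sum \eqref{pp} is the principal part of a unique $F$. If its coefficients are non-negative integers, the automorphic product of $F$ is holomorphic of weight $c(0,0)/2$, and some power of it is a modular form in the above sense. Its zero set is the locally finite union of the hyperplanes $\lambda^\perp$ with $\lambda\in L'$, $q(\lambda)<0$ and $c(\lambda+L,q(\lambda))\neq0$.

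\item[(B)] (Bruinier and Kuss \cite{BK}; see also \cite[Section 2]{Tayou}.) The Eisenstein series of weight $k$ for $\rho_L^*$ with constant term $\e_0$ has the rational coefficients $-w(\gamma,m)$, where
\begin{align*}
w(\gamma,m)&=\frac{(2\pi)^k\,m^{k-1}}{(k-1)!\,\sqrt{|D|}}\prod_p\delta_p,\\
\delta_p&=\lim_{\nu\to\infty}p^{\nu(1-2k)}\,\#\{x\in L/p^\nu L: q(\gamma+x)+m\equiv0 \bmod p^\nu\}.
\end{align*}
By the residue theorem, $c(0,0)=\sum_{(\gamma,m)}c(\gamma,-m)w(\gamma,m)$.

\item[(C)] (Koecher's principle, see \cite{BB}.) For $l\geq3$ there is no non-zero modular form of negative weight. Hence every modular form of positive weight has a zero.
\end{enumerate}

To estimate $\delta_p$ it suffices to count modulo $p$. For an even unimodular $\Z_p$-lattice $M$ of rank $s$ put $d(M,a)=p^{1-s}\#\{x\in M/pM: x\neq0,\ q(x)\equiv a \bmod p\}$. The classical count of points on a quadric over $\F_p$ gives the following values of $d(M,a)$, where $\chi=1$ if $M/pM$ is split and $\chi=-1$ otherwise:
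\begin{equation}\label{count}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & p\nmid a & p\mid a\\
\hline
s=2t & 1-\chi p^{-t} & (1-\chi p^{-t})(1+\chi p^{1-t})\\
s=2t+1 & 1\pm p^{-t} & 1-p^{-2t}
\end{array}
\end{equation}

\begin{lemma}\label{lem:density}
Let $(\gamma,m)$ be an index.
\begin{enumerate}
\item If $\gamma_p\neq0$, then $\delta_p=1$.
\item If $\gamma_p=0$, then $m\in\Z_p$ and $\delta_p\geq d(L_0,-m)$, with equality if $p\nmid m$.
\item If $\gamma_p=0$ and $p\mid m$, then also $\delta_p\geq p^{1-s_p}d(L_1,-m/p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma, each non-singular solution modulo $p$ contributes $p^{1-2k}$ to $\delta_p$. Represent $\gamma_p$ by $u/p$ with $u\in L_1$. For $x=(x_0,x_1)\in L_0\oplus L_1(p)$ we have
\[
q(u/p+x)=q(u/p)+q_0(x_0)+\langle u,x_1\rangle_1+pq_1(x_1).
\]
If $\gamma_p\neq0$, the congruence modulo $p$ is linear and non-constant in $x_1$. It has $p^{2k-1}$ solutions, all non-singular. If $\gamma_p=0$, take $u=0$. The non-singular solutions are those with $x_0\not\equiv0$, and there are no other solutions if $p\nmid m$.

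For the last claim we count only the solutions with $x_0=py$. They satisfy $q_1(x_1)+pq_0(y)\equiv-m/p \bmod p^{\nu-1}$. The restriction on $x_0$ multiplies the density by $p^{-s_p}$, and the smaller modulus multiplies it by $p$. Now argue as before with $L_0$ and $L_1$ exchanged.
\end{proof}

In particular,
\begin{equation}\label{crude}
\delta_p\geq1-p^{-\lfloor(s_p-1)/2\rfloor}>0\qquad\text{if } s_p\geq3.
\end{equation}

\section{Determination of the simple lattices}\label{sec:lattices}

We prove two necessary conditions for simplicity and then read off the list.

\begin{proposition}\label{prop:gap}
If $L$ is simple, then every index $(\gamma,m)$ satisfies $m>\dfrac{n-3}{2n-4}$.
\end{proposition}

\begin{proof}
If $s_p\leq2$, then $D_{(p)}$ has dimension at least $4$ and contains a non-zero isotropic element. So, without changing $m$, we may assume that $\gamma_p\neq0$ for all such $p$. Then $w(\gamma,m)>0$ by Lemma \ref{lem:density} and \eqref{crude}. We apply (A) and (B) to the principal part $e(-m\tau)(\e_\gamma+\e_{-\gamma})$. This gives a modular form $\Psi$ of positive weight whose zero set is the union of the $\lambda^\perp$ with $\lambda$ in
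\[
R=\{\lambda\in\gamma+L: q(\lambda)=-m\}.
\]

Let $V\subset L\otimes\R$ be maximal among the negative definite subspaces spanned by subsets of $R$. We claim that $\dim V\geq n-2$. Otherwise $M=L\cap V^\perp$ has signature $(2,l)$ with $l\geq3$. For each of the finitely many hyperplanes $\lambda^\perp$ with $\lambda\in R\cap V$, divide $\Psi$ by $\langle\lambda,Z\rangle$ raised to the order of vanishing along $\lambda^\perp$. The quotient is holomorphic and vanishes only on the $\lambda^\perp$ with $\lambda\in R\setminus V$.

A subgroup of finite index in $O(M)$, extended by the identity on $V$, fixes $\Psi$ and these linear forms. Hence the quotient restricts to a modular form of positive weight for $M$. By (C) it vanishes at some $Z\in M\otimes\C$, so $Z\in\lambda^\perp$ for some $\lambda\in R\setminus V$. The space $V+\R\lambda$ is orthogonal to the positive definite plane spanned by the real and imaginary parts of $Z$. It is therefore negative definite, which contradicts the maximality of $V$.

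Now put $r=n-2$ and choose linearly independent $\lambda_1,\dots,\lambda_r\in R\cap V$. Their differences are non-zero vectors of $L\cap V$, so they have norm at most $-1$. Thus
\[
r^2m=-q(\lambda_1+\dots+\lambda_r)-\sum_{i<j}q(\lambda_i-\lambda_j)>\frac{r(r-1)}2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $K_1,K_2$ be positive definite even lattices of even ranks $r_1,r_2>0$ with $r_1+r_2=n-2$, where $K_1$ is not unimodular. If $D$ is the discriminant form of $K_1(-1)\oplus K_2(-1)\oplus U(2)^i$ for some $i\geq0$, then $L$ is not simple.
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2$ be the vector valued theta series of $K_1,K_2$. Their Rankin--Cohen bracket
\[
r_2\,\theta_1'\otimes\theta_2-r_1\,\theta_1\otimes\theta_2'
\]
is a cusp form of weight $k$ for $\rho_{K_1\oplus K_2}$. It is non-zero, because in a component $(\beta,0)$ with $\beta\neq0$ only the first summand contributes to the leading term. For a non-zero isotropic $\mu\in U(2)'/U(2)$, the vector $\e_0+\e_\mu$ is invariant under $\SL_2(\Z)$. Tensoring with $i$ copies of it gives a non-zero cusp form for $\rho_L^*$.
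\end{proof}

\begin{theorem}\label{thm:lattices}
The lattice $L$ is simple if and only if its genus occurs in \eqref{list}.
\end{theorem}

\begin{proof}
Let $L$ be simple. Put $X_p=-Q(D_{(p)})$ and $X=-Q(D)=\sum_pX_p\subset\Q/\Z$. By Proposition \ref{prop:gap} the set $X$ does not meet $(0,1/4]$, and
\begin{equation}\label{nbound}
\tfrac13\in X\Rightarrow n=4,\qquad \tfrac25\in X\Rightarrow n\leq6,\qquad \tfrac37\in X\Rightarrow n\leq8.
\end{equation}
If $\dim D_{(p)}\geq2$, then $X_p=\frac1p\Z/\Z$. So if $p\geq5$ divides $N$, then $\dim D_{(p)}=1$, and $X_p$ consists of $0$ and the fractions $a/p$ with $a$ a quadratic non-residue.

The least non-residue $a$ satisfies $a(a-1)<p$. Indeed, for $b=\lceil p/a\rceil$ we have $0<ab-p<a$, so $b$ is a non-residue and $b\geq a$. Since also $p<4a$, we get $a\in\{2,3\}$ and $p\leq11$. For $p=11$ we have $a=2$, which violates $p<4a$. Hence $N$ divides $210$, and a one-dimensional $D_{(p)}$ is the discriminant form of $K(-1)$ for one of the following root lattices $K$:
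\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
K & A_2 & E_6 & A_4 & A_6\\
\hline
X_p & \{0,\frac13\} & \{0,\frac23\} & \{0,\frac25,\frac35\} & \{0,\frac37,\frac57,\frac67\}
\end{array}
\]
Each of the sums
\[
\tfrac12+\tfrac23,\quad \tfrac12+\tfrac35,\quad \tfrac12+\tfrac57,\quad \tfrac23+\tfrac25,\quad \tfrac13+\tfrac57,\quad \tfrac23+\tfrac37,\quad \tfrac35+\tfrac37
\]
lies in $(0,1/4]$ modulo $1$. Therefore a composite $N$ equals $6$ or $15$, and then $X_3=\{0,\frac13\}$. We go through the possible levels, using that $D$ determines $n$ modulo $8$.

\begin{itemize}
\item $N=5,7,15$: Here $n\equiv6,0,0\bmod 8$, respectively. By \eqref{nbound} we get $n=6$, $n=8$ and a contradiction.

\item $N=6$: Here $n=4$, so $D_{(2)}$ has signature $0$ and equals $2_{\II}^{+2j}$ with $j\leq3$. If $j=3$, then $L(1/2)$ is even of determinant $3$ and signature $(2,4)$, so it has the discriminant form of $A_2(-1)$. Rescaling gives $\frac23\in X_3$, a contradiction.

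\item $N=3$: If $\frac13\in X$, then $n=4$. The signature forces $\dim D\in\{1,3,5\}$ and determines $D$ in each dimension. Otherwise $D$ belongs to $E_6(-1)$ and $n=8+8j$. Lemma \ref{lem:bracket} for $(E_6,E_8^j)$ gives $j=0$.

\item $N=2$: The form $D$ is a sum of planes $2_{\II}^{+2}$ and at most one plane $2_{\II}^{-2}$. The former belongs to $U(2)$ and to $D_8(-1)$, the latter to $D_4(-1)$. If $2_{\II}^{-2}$ occurs, then $n=6+8j$, and the lemma for $(D_4,E_8^j)$ gives $j=0$. Moreover $\dim D\leq6$, since otherwise $L(1/2)$ would be even unimodular of signature $(2,6)$. If $2_{\II}^{-2}$ does not occur, then $n=10+8j$. The lemma for $(D_8,E_8^j)$ gives $j=0$, and for $(D_4,D_4)$ it gives $\dim D=2$.

\item $N=1$: Here $k\equiv2\bmod 4$ and $k\geq6$. Among these weights, those without non-zero cusp forms for $\SL_2(\Z)$ are exactly $6$, $10$ and $14$.
\end{itemize}

It remains to see that the lattices in \eqref{list} with $N>1$ are simple. Let $g$ be a cusp form of weight $k$ for $\rho_L^*$. For $k=3,4,5$ all indices satisfy $m\geq\frac13,\frac25,\frac37$, respectively, so $m>k/12$. The $\SL_2(\Z)$-invariant function $\|g/\eta^{2k}\|$ thus tends to $0$ at the cusp, and $g=0$ by the maximum principle. For $\II_{2,10}(2_{\II}^{+2})$ the components of $g$ lie in $S_6(\Gamma(2))=\C\eta^{12}$. Hence they vanish, except possibly at the unique $\gamma$ with $Q(\gamma)=1/2$. But then $0=g_0|_6\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=g_\gamma/2$.
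\end{proof}

By \cite{CS}, chapter 15, Corollary 22, these genera have class number one.

\section{Determination of the products of singular weight}\label{sec:products}

Let $L$ be one of the lattices in \eqref{list}. Put $\varepsilon=1$ if $2\gamma=0$ and $\varepsilon=2$ otherwise, and let
\[
W(\gamma,m)=\varepsilon\, w(\gamma,m)=\frac{(2\pi)^k}{(k-1)!\,\sqrt{|D|}}\cdot\varepsilon m^{k-1}\cdot P,\qquad P=\prod_p\delta_p .
\]
By (A) and (B), the product of $F$ has singular weight if and only if
\begin{equation}\label{singular}
\sum_{(\pm\gamma,m)}c(\gamma,-m)\,W(\gamma,m)=n-2,
\end{equation}
where the sum runs over the indices up to the sign of $\gamma$.

\begin{proposition}\label{prop:weights}
Every index satisfies $W(\gamma,m)>n-2$, with the following exceptions.
\begin{enumerate}
\item If $L$ is one of the four lattices in Theorem \ref{thm:main} and $m=1/N$, then $W(\gamma,m)=n-2$.
\item If $L=\II_{2,4}(3^{+5})$ and $m\equiv2\bmod3$, then $W(0,m)=0$.
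\end{enumerate}
\end{proposition}

\begin{proof}
In the first exception $\gamma$ has order $N$. Lemma \ref{lem:density} and \eqref{count} give $P=\prod_{p\nmid N}(1-\chi(p)p^{-k})$, where $\chi=\left(\frac{-3}{\cdot}\right)$ for $N=3$ and $\chi=1$ otherwise. In the order of Theorem \ref{thm:main}, the values of $1/P$ are
\[
\zeta(14)=\frac{(2\pi)^{14}}{24\cdot13!},\qquad \frac{15}{16}\zeta(4)=\frac{\pi^4}{96},\qquad \frac{63}{64}\zeta(6)=\frac{\pi^6}{960},\qquad L(3,\chi)=\frac{4\pi^3}{81\sqrt3}.
\]
Hence $W=24,4,8,2$, as claimed. In the second exception $q_0(x)\equiv-x^2\bmod3$, so $\delta_3=0$.

For all other indices we bound $P$ from below. If $k\geq5$, then $s_p\geq9$ for all $p$, so $P\geq1/\zeta(4)>9/10$ by \eqref{crude}. If $k\leq4$, the primes $p\geq5$ contribute at least $\prod_{p\geq5}(1-p^{-2})=9/\pi^2$. For $p=2,3$, Lemma \ref{lem:density} and \eqref{count} give
\begin{equation}\label{small}
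\delta_2\geq\tfrac{27}{32},\ \ \delta_3\geq\tfrac23\quad\text{if } N=3,\qquad\qquad \delta_2\geq\tfrac58,\ \ \delta_3\geq\tfrac89\quad\text{if } N\neq3,
\end{equation}
provided that $\gamma_p\neq0$ or $s_p\geq3$. Two cases remain.
\begin{itemize}
\item $s_3=1$ and $\gamma_3=0$, so $L=\II_{2,4}(3^{+5})$. Then $\delta_3=2$ if $m\equiv1\bmod3$, and $\delta_3\geq\frac89$ if $3\mid m$ by part 3 of Lemma \ref{lem:density}.
\item $s_2=2$ and $\gamma_2=0$, so $L=\II_{2,4}(2_{\II}^{+4}3^{+1})$ or $\II_{2,6}(2_{\II}^{-6})$. Both lattices contain $A_2(-1)$, so we can take $L_0=A_2(-1)\otimes\Z_2$. Then $\delta_2=\frac32$ if $2\nmid m$, and $\delta_2\geq\frac12\cdot\frac58$ if $2\mid m$ by part 3 of Lemma \ref{lem:density}.
\end{itemize}
Leaving aside the last subcase for the moment, \eqref{small} always holds. Thus $\delta_2\delta_3\geq5/9$ and $P\geq5/\pi^2$.

Lower bounds for $\varepsilon m^{k-1}$ are read off from the sets $X$ of the previous section, noting that $\varepsilon=1$ implies $m\in\frac12\Z$ and that the first exception is excluded. We obtain:
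\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
k & |D| & \varepsilon m^{k-1}\geq & P\geq & W> & n-2\\
\hline
3 & \leq48 & 2/9 & 5/\pi^2 & 2.01 & 2\\
3 & 243 & 8/9 & 5/\pi^2 & 3.5 & 2\\
4 & \leq16 & 1/8 & 5/\pi^2 & 4.1 & 4\\
4 & 64 & 1 & 5/\pi^2 & 16 & 4\\
5 & \leq7 & 2(3/7)^4 & 9/10 & 9 & 6\\
6 & \leq4 & 1 & 9/10 & 200 & 8\\
10 & 1 & 1 & 9/10 & 200 & 16\\
14 & 1 & 2^{13} & 9/10 & 10^5 & 24
\end{array}
\]
The two close bounds, in the first and third rows, come from $10\pi/(9\sqrt3)$ and $5\pi^2/12$.

In the subcase left aside, the bound for $P$ is halved. But there $m\geq4/3$ (first row) or $m\geq2$ (fourth row), so the bound for $\varepsilon m^{k-1}$ is multiplied by $8$. Hence $W>n-2$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:lattices} the simple lattices are those in \eqref{list}. By Proposition \ref{prop:weights}, non-negative integers $c(\gamma,-m)$ solve \eqref{singular} if and only if one pair $(\pm\gamma,m)$ from the first exception has coefficient $1$ and all other non-zero coefficients belong to the second exception. These are the principal parts in the theorem, and each of them occurs by (A).
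\end{proof}

\end{document}
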